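\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,booktabs,enumitem}
\setlist[description]{leftmargin=0cm,labelindent=\parindent}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\DeclareMathOperator{\Pic}{Pic}

\title{An elliptic Calabi--Yau threefold with $U(1)$ charge $36$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct an elliptic Calabi--Yau threefold over the plane with
Mordell--Weil group $\ZZ$ and fibres of charge $1,\dots,24$ and $36$.
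Thus the charge $21$ found by Raghuram and Taylor is not the largest
$U(1)$ charge in six-dimensional F-theory.
\end{abstract}
\subjclass[2020]{14J32, 14J28, 14D06, 81T30}
\keywords{elliptic Calabi--Yau threefold, Mordell--Weil group, tritangent}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $Y$ be a smooth complex projective Calabi--Yau threefold with a flat
elliptic fibration $\varphi\colon Y\to\PP^2$ and a section $Z$, and let $H$ be
the pullback of a line. We call $Y$ a \emph{$U(1)$-model} if the Mordell--Weil
group is $\ZZ$ and every prime divisor that does not dominate $\PP^2$ is a
pullback. If $P$ is the closure of a generating section, its \emph{Shioda class}
is $\sigma=P-Z-cH$, where $c$ is fixed by $\sigma ZH=0$. The \emph{height} of
$Y$ is $-\sigma^2H$, and the \emph{charge} of a fibre of type $I_2$ is
$|\sigma\Gamma|$, where $\Gamma$ is either component. In F-theory, $Y$ defines a
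six-dimensional supergravity theory with gauge algebra $\mathfrak u(1)$, in
which such a fibre gives a massless particle of that charge \cite{MP}.

Anomaly cancellation allows arbitrarily large charges \cite{TT}, whereas
elliptic Calabi--Yau threefolds are birationally bounded \cite{Gross}. This
raises the question of which charges come from geometry, over the plane or any
other base. To our knowledge, threefolds have been constructed only for charges
up to $5$ \cite{MP,KMOPR,Rag,KSS}, and models in the weak coupling limit up to
$6$ \cite{CMV}. Raghuram and Taylor \cite{RT} argued from the Higgs mechanism,
without constructing the resulting threefolds, that charge $7$ occurs over
$\PP^2$ and that charge $21$ occurs over a Hirzebruch surface.\footnote{The
larger charges of \cite{LT} concern four-dimensional models with fluxes.}
They left open whether $21$ is the upper bound \cite[\S5]{RT}.

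Here we show that it is not: there is a simply connected $U(1)$-model over
$\PP^2$ with a fibre of charge $36$, and with fibres of all charges from $1$ to
$24$. We do not determine the maximal charge. Table \ref{tab:list} compares the
result with earlier work, and the precise statement is Theorem \ref{thm:main} in
Section \ref{sec:conclusions}.

\begin{table}[ht]
\caption{Large $U(1)$ charges in six dimensions}\label{tab:list}
\begin{tabular}{cll}
\toprule
charge & obtained by & reference\\
\midrule
$2,3,4$ & equations & \cite{MP,KMOPR,Rag}\\
$5$ & equations & \cite{KSS}\\
$6$ & weak coupling limit & \cite{CMV}\\
$7$ & Higgs mechanism, over $\PP^2$ & \cite{RT}\\
$21$ & Higgs mechanism, over a Hirzebruch surface & \cite{RT}\\
\midrule
$1,\dots,24$ and $36$ & glueing and smoothing, over $\PP^2$
 & Theorem \ref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

We never write equations for $Y$. In Section \ref{sec:glue} we glue two rational
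threefolds along a K3 surface, smooth the union, and compute the fundamental
group, the Picard group and the charges from the glueing data. The union is of
the kind that appears in the stable Sen limit of Clingher, Donagi and Wijnholt
\cite{CDW}. The principle that a homological relation between branes and their
images gives a massless $U(1)$ is standard in physics, see \cite{BCV}, and
Cianci, Mayorga Pe\~na and Valandro \cite{CMV} used it to produce higher
charges. The smoothing technique is due to Kawamata and Namikawa \cite{KN}; for
Picard groups of such smoothings see Lee \cite{Lee}. In Section \ref{sec:sextic}
we find a relation with large coefficients, starting from the plane sextic with
the maximal number of tritangents \cite{Deg}.

\section{Elliptic threefolds from curves on a double plane}\label{sec:glue}

\subsection{Admissible configurations}

Let $\pi\colon D\to\PP^2$ be the K3 double cover branched along a smooth sextic,
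with involution $\iota$, and let $h=\pi^*\OO(1)$. The \emph{degree} of a class
$C$ is $hC$, and $C+\iota C=(hC)h$. Put $u(C)=\frac12(C-\iota C)$, and let
$\langle\ ,\ \rangle$ be the negative of the intersection form, which is
positive definite on $h^\perp\subset\Pic(D)\otimes\mathbb R$. For classes of
degrees $d$ and $d'$ we have
\begin{equation}\label{eq:int}
CC'=\tfrac12dd'-\langle u(C),u(C')\rangle,\qquad
C\cdot\iota C'=\tfrac12dd'+\langle u(C),u(C')\rangle .
\end{equation}
We use the standard facts on K3 surfaces in \cite{Huy} without further mention.

\begin{defin}
An \emph{admissible configuration} on $D$ consists of $n\ge3$ smooth irreducible
curves $C_1,\dots,C_n$, of degrees $d_i$, and odd \emph{weights}
$0<m_1\le\dots\le m_n$, subject to three conditions.
\begin{description}
\item[Degree condition] $\sum d_i=24$.
\item[Relation condition] $\sum m_iu(C_i)=0$, and the $u(C_i)$ span a space of
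dimension $n-1$.
\item[Projectivity condition] If $i\ne j$ and $m_i=m_j$, then
$C_i\cap C_j=\emptyset$.
\end{description}
A \emph{crossing} is a point $o\in\PP^2$ off the sextic such that exactly two of
the curves, say $C_i$ and $C_j$, meet $\pi^{-1}(o)$, each in a single point. Its
\emph{charge} is $\frac12|m_i-m_j|$ if these two points coincide, and
$\frac12(m_i+m_j)$ otherwise.
\end{defin}

Any $n-1$ of the $u(C_i)$ are independent, so the $2n$ curves $C_i,\iota C_i$
are distinct. The aim of this section is the following result.

\begin{prop}\label{prop:model}
Suppose that an admissible configuration has a crossing of charge $1$ and that
$b:=\frac14\sum d_im_i^2>72$. Then there is a simply connected $U(1)$-model $Y$
of height $b$ with
\[
h^{1,1}(Y)=3,\qquad e(Y)=\sum e(C_i)-36,
\]
which has a fibre of type $I_2$ and charge $q$ whenever the configuration has a
crossing of charge $q$.
\end{prop}

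The proof is given in \S\ref{ssec:invariants}, after the construction of $Y$.

\subsection{Glueing and smoothing}

For a line bundle $L$ on $D$, the surjection $\pi^*\pi_*L\to L$ embeds $D$ in
the $\PP^1$-bundle $\PP(\pi_*L)$, and the tautological class $\xi$ restricts to
$L$. The class $K+D$ has degree zero on the fibres and is trivial on $D$, so $D$
is anticanonical. As $\deg\pi_*L=hL-3$, the normal bundle of $D$ is
\begin{equation}\label{eq:normal}
2L+(6-hL)h=6h+L-\iota L .
\end{equation}
On every variety over $\PP^2$ we write $H$ for the pullback of a line.

The first component is $X_1=\PP(\pi_*\OO_D)=\PP(\OO\oplus\OO(-3))$. Here $D$ has
normal bundle $6h$, and there is a section $Z$, disjoint from $D$, with normal
bundle $\OO(-3)$.

For the second component put $l_i=\frac12(m_i-1)$ and $L=-\sum l_iC_i$. By the
relation condition $\sum C_i-2L$ is a multiple of $h$, so the degree condition
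gives
\begin{equation}\label{eq:sum}
\sum C_i=12h+L-\iota L .
\end{equation}
Let $X_2$ be obtained from $\PP(\pi_*L)$ by blowing up $C_1,\dots,C_n$ in this
order, each considered as a curve on the strict transform of $D$. This strict
transform stays anticanonical and isomorphic to $D$. By \eqref{eq:normal} and
\eqref{eq:sum} its normal bundle in $X_2$ is $-6h$. If $E_i$ is the total
transform of the $i$-th exceptional divisor, then the class
\[
S=\xi+\sum l_iE_i
\]
is trivial on $D$.

Let $X=X_1\cup_DX_2$. It maps to $\PP^2$ with one-dimensional fibres, and the
general fibre is a cycle of two rational curves. A line bundle on $X$ is the
same as a pair of line bundles on $X_1$ and $X_2$ that agree on $D$. So $Z$ and
$S$ define line bundles on $X$, trivial on the other component, and $\omega_X$
is trivial.

\begin{lem}\label{lem:X}
\begin{enumerate}
\item The variety $X$ is projective.
\item Only finitely many components of fibres of $X\to\PP^2$ are disjoint from
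$D$.
\item The fibre over a crossing of charge $q$ is a cycle of four rational
curves, with two of its nodes on $D$. One component $\Gamma\subset X_2$ is
disjoint from $D$, and $S\Gamma=q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma$ be a component of a fibre of $X_2\to\PP^2$ and put
$\nu_j=E_j\Gamma$. Since $\Gamma\not\subset D$, we have $D\Gamma\ge0$. There are
two cases.
\begin{itemize}
\item[(a)] $\Gamma$ is the strict transform of a fibre of $\PP(\pi_*L)$. Then
all $\nu_j\ge0$, and
\[
D\Gamma=2-\sum\nu_j,\qquad S\Gamma=1+\sum l_j\nu_j>0 .
\]
\item[(b)] $\Gamma$ is the strict transform of the curve that the $i$-th blow-up
puts over a point $x\in C_i$. Then $\nu_j=0$ for $j<i$, $\nu_i=-1$, and
$\nu_j\ge0$ for $j>i$. Either $D\Gamma=1$ and $S\Gamma=-l_i$, or $D\Gamma=0$ and
$S\Gamma=l_j-l_i$ for some $j>i$ with $x\in C_j$. In the second case $l_j>l_i$
by the projectivity condition.
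\end{itemize}
Hence $S+m_nD$ is relatively ample over $\PP^2$. For $a\gg0$ the classes
$Z+(a-6m_n)H$ on $X_1$ and $S+m_nD+aH$ on $X_2$ are ample and agree on $D$. This
proves (1).

If $D\Gamma=0$, then $\Gamma$ lies over the image of a point common to two of
the curves $C_i,\iota C_i$, which gives (2).

Near a crossing, $D$ consists of two disjoint sections of $\PP(\pi_*L)$. Blowing
up a smooth curve in such a section attaches a rational tail to the fibre, and
moves the section onto this tail. After two blow-ups the fibre of $X_2$ is a
chain of three curves whose ends meet $D$, and the fibre of $X_1$ closes the
cycle. For the middle curve, (a) and (b) give $S\Gamma=1+l_i+l_j$ if $C_i$ and
$C_j$ pass through different points, and $S\Gamma=|l_i-l_j|$ otherwise. This is
the charge of the crossing.
\end{proof}

We use the following theorem \cite[Thm.~4.2]{KN}, see also \cite[Thm.~1.1]{FFR}.
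Let $X$ be a projective threefold made of two smooth components meeting
transversally along a surface whose two normal bundles are dual. If $\omega_X$
is trivial and $H^2(\OO_X)=H^1(\OO_{X_1})=H^1(\OO_{X_2})=0$, then $X$ is the
central fibre of a proper flat family $t\colon\XX\to\Delta$ over a disc, with
smooth total space and smooth general fibre.

In our case the $X_i$ are rational and $H^1(\OO_D)=0$, so the sequence
\begin{equation}\label{eq:MV}
0\to\OO_X\to\OO_{X_1}\oplus\OO_{X_2}\to\OO_D\to0
\end{equation}
gives $H^1(\OO_X)=H^2(\OO_X)=0$ and the theorem applies. We shrink $\Delta$ as
needed, and denote by $Y$ a fibre with $t\ne0$.

\begin{lem}\label{lem:Y}
The fibre $Y$ is a simply connected projective Calabi--Yau threefold with
$b_2(Y)\le3$ and $e(Y)=\sum e(C_i)-36$. All line bundles on $X$ extend to $\XX$.
The class $H$ defines a flat elliptic fibration $\varphi\colon Y\to\PP^2$, and
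$Z$ deforms to a section of $\varphi$.
\end{lem}

\begin{proof}
By semicontinuity $H^i(\OO_Y)=H^i(\OO_\XX)=0$ for $i=1,2$. Since $\XX$ retracts
onto $X$, the exponential sequence gives $\Pic(\XX)=H^2(X,\ZZ)=\Pic(X)$. In
particular $K_\XX$ is trivial, and $Y$ is projective by Lemma \ref{lem:X}.

Twisting \eqref{eq:MV} by $H$ shows that $H^1(X,H)=0$. So the three sections of
$H$ extend and define $\Phi\colon\XX\to\PP^2\times\Delta$. The fibres of $\Phi$
are one-dimensional, hence $\Phi$ is flat, and its general fibre is connected of
genus one. Since $H^1(\PP^2,\OO(-3))=0$, the surface $Z$ deforms to the nearby
fibres \cite{Kod}, where it still maps isomorphically to $\PP^2$.

Topologically, $Y$ is obtained by removing a tubular neighbourhood of $D$ from
each $X_i$ and identifying the boundaries. Hence $e(Y)=e(X_1)+e(X_2)-48$, which
is the stated number. The group $\pi_1(X_i\setminus D)$ is normally generated by
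a meridian of $D$, because $X_i$ is simply connected. In $X_2\setminus D$ the
meridian is trivial, since a fibre of $E_n\to C_n$ is a sphere meeting $D$ once
and transversally. By van Kampen's theorem $\pi_1(Y)=1$.

Finally, $H^2(X,\QQ)$ is the kernel of
$H^2(X_1,\QQ)\oplus H^2(X_2,\QQ)\to H^2(D,\QQ)$. The source has dimension $n+4$.
The image is spanned by $h$ and the $u(C_i)$, so it has dimension $n$. Thus
$b_2(X)=4$. The monodromy on $H^2(Y,\ZZ)=\Pic(Y)$ is unipotent. It fixes an ample
class, so by the Hodge index theorem it also has finite order, and is trivial.
By the local invariant cycle theorem $H^2(X,\QQ)\to H^2(Y,\QQ)$ is onto. It
kills the non-zero class of $\OO_\XX(X_1)$, so $b_2(Y)\le3$.
\end{proof}

\subsection{Computation of the charges}\label{ssec:invariants}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Let $Y$ be as in Lemma \ref{lem:Y} and put $\sigma=S-Z-3H$. We compute
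intersection numbers on $X$. There $SZ=0$, $SH^2=ZH^2=1$ and $Z^2H=-3$. The
preimage in $X_2$ of a general line is a ruled surface blown up in $24$ points,
$d_i$ of them on $C_i$, so
\[
S^2H=hL-3-\sum d_il_i^2=-3-\tfrac14\sum d_i(m_i^2-1)=3-b .
\]
Therefore
\begin{equation}\label{eq:sigma}
\sigma H^2=\sigma ZH=0,\qquad \sigma^2H=-b .
\end{equation}

\begin{description}
\item[Step 1] \textit{A crossing of charge $q$ gives a fibre of $\varphi$ of type
$I_2$, with a component $\Gamma'$ such that $Z\Gamma'=0$ and $\sigma\Gamma'=q$.}

Let $\Gamma$ be as in Lemma \ref{lem:X}(3). Its normal bundle in $\XX$ has rank
$3$ and degree $-2$. So the Douady space of $\XX$ has dimension at least
$\chi(N_\Gamma)=1$ at $\Gamma$. The nearby curves are smooth, rational, disjoint
from $D$ and contracted by $\Phi$. By Lemma \ref{lem:X}(2) only finitely many of
them lie in $X$. Thus $t$ is a non-constant holomorphic function on a curve in
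the Douady space through $\Gamma$, and takes all small values. This gives
$\Gamma'\subset Y$ with the stated intersection numbers.

The fibre containing $\Gamma'$ is a small deformation of the cycle of four
curves. So it is connected and nodal with trivial dualising sheaf, and it is
reducible because $Z\Gamma'=0$. As $\pi$ is \'etale over the crossing, at each
of the two nodes on $D$ the map $\Phi$ has the local form
$(x_1,x_2,x_3,x_4)\mapsto(x_1,x_2,x_3x_4)$. These nodes are smoothed for
$t\ne0$. At most two nodes remain, so the fibre is of type $I_2$.

\item[Step 2] \textit{The classes $H,Z,\sigma$ form a basis of $\Pic(Y)$.}

Pair them with a line in $Z$, a fibre, and a curve $\Gamma'$ with $q=1$. The
resulting vectors $(1,0,0)$, $(-3,1,0)$, $(0,0,1)$ form a basis of $\ZZ^3$. The
claim follows because $\Pic(Y)$ is free of rank at most $3$.

\item[Step 3] \textit{A prime divisor $\Theta$ that does not dominate $\PP^2$ is
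a pullback.}

Since $\Theta H^2=0$, we have $\Theta=k\sigma+cH$ with integers $k,c$. Then
$\Theta^2H=-k^2b$ by \eqref{eq:sigma}. The preimage $T$ of a general line is a
smooth elliptic surface whose canonical class is a fibre. It has a section and
is relatively minimal, so $e(T)=36$. Its reducible fibres therefore have at most
$36$ components in total, all of them $(-2)$-curves. As $\Theta|_T$ is a reduced
union of components of fibres, $\Theta^2H\ge-72$. Hence $k=0$, and
$\Theta\in|cH|$ is a pullback.
\end{description}
By Step 3 the Picard group of the generic fibre is $\Pic(Y)/\ZZ H$. Its subgroup
of degree zero, which is the Mordell--Weil group, is $\ZZ\sigma$ by Step 2. By
\eqref{eq:sigma}, $\sigma$ is the Shioda class of a generator and the height is
$b$. Step 1 now gives the charges.
\end{proof}

\section{The sextic with 72 tritangents}\label{sec:sextic}

\subsection{Intersections of tritangents}

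Let $D_0$ be the double plane
\[
w^2=x^6+y^6+z^6-10(x^3y^3+y^3z^3+z^3x^3).
\]
Its curves of degree $1$ are the components of the preimages of the tritangent
lines of the branch sextic. This sextic is smooth and has exactly $72$
tritangents \cite[Thm.~1.1]{Deg}. As reported there, their equations were found
by Festi and by Zaytman. We need a workable description of their classes.

Let $\mathbb E$ be the orthogonal sum of eight Euclidean planes, indexed by
$k\in\ZZ/8$, and one three-dimensional space. The $k$-th plane is spanned by
three vectors $e_{k,a}$, $a\in\FF_3$, and the last summand by four vectors
$t_j$, $j\in\ZZ/4$, with
\[
\langle e_{k,a},e_{k,a'}\rangle=
\begin{cases}2/3&a=a'\\-1/3&a\ne a'\end{cases}
\qquad
\langle t_j,t_{j'}\rangle=
\begin{cases}1/2&j=j'\\-1/6&j\ne j'.\end{cases}
\]
Thus $\sum_ae_{k,a}=0$, $\sum_jt_j=0$ and $\dim\mathbb E=19$. A \emph{symbol} is
one of the $72$ vectors
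\[
(j;abc)=t_j+e_{j,a}+e_{j+1,b}+e_{j+3,c},\qquad
j\in\ZZ/8,\quad a+b+c=0\text{ in }\FF_3 .
\]
Symbols have square $\frac52$. We say that two distinct symbols \emph{overlap}
if they have a summand $e_{k,a}$ in common. The product of two distinct symbols
is $\frac12$ if they overlap or their indices $j$ differ by $4$, and $-\frac12$
otherwise.

Two tritangents form an \emph{isolated pair} if no third tritangent passes
through their common point. This point is never on the sextic, since both lines
would be tangent there.

\begin{prop}\label{prop:lines}
One can index the tritangents by the symbols $v$, and choose a curve
$C(v)\subset D_0$ of degree $1$ over each of them, so that:
\begin{enumerate}
\item $\langle u(C(v)),u(C(v'))\rangle=\langle v,v'\rangle$ for all $v,v'$;
\item overlapping symbols give isolated pairs, and so do
\[
\{(1;201),(2;102)\},\qquad\{(0;000),(5;111)\},\qquad\{(0;000),(1;222)\}.
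\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\omega=e^{2\pi i/3}$, let $\rho$ be the real cube root of $-2$, and let $M$
be the matrix $(\omega^{jk})_{0\le j,k\le2}/(\omega-\omega^2)$. We recall some
classical facts, see \cite[\S4]{AD}. The matrices $M$,
$\operatorname{diag}(\omega,1,1)$ and the cyclic permutations generate a group
of order $648$ that fixes our sextic form. Its quotient $G$ by the scalars is
the Hessian group, and acts on $D_0$ with $w$ fixed. It permutes the nine flexes
of the Fermat cubic as the group of affine transformations of $\FF_3^2$ of
determinant $1$. The translations are generated by the cyclic permutations and
$\delta_0=\operatorname{diag}(1,\omega^2,\omega)$. The fixed points in $\PP^2$
of a non-zero translation $\pm\delta$ are the vertices of a triangle. One of
these four triangles is the coordinate triangle, and $G$ transforms its
coordinates into those of the other three,
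\[
x^{(a)}_j=\omega^ax+\omega^jy+\omega^{2j}z\quad(j=0,1,2),\qquad a=0,1,2,
\]
up to a common factor. We identify $\FF_3^2$ with $\FF_9=\FF_3[\mathrm i]$, and
put $[p,p']=\operatorname{Im}(\bar pp')$ and $N(p)=\bar pp$.

\begin{description}
\item[Step 1] \textit{The curves.}

The equations $y=\rho z$, $w=x^3+5z^3$ define a curve $C\subset D_0$ of degree
$1$. Let $p_0=(0:1:-1)$. The group $G$ is transitive on the $72$ pairs
$(p,\delta)$ of a flex and a non-zero translation. The stabiliser of
$(p_0,\delta_0)$ is generated by $\operatorname{diag}(\omega,1,1)$, which
preserves $C$. So we may define $C(gp_0,g\delta_0g^{-1})=gC$ for $g\in G$.

The line below $C(p,\delta)$ is not defined over $\QQ(\omega)$. It therefore has
only one point over this field, namely a vertex of the triangle of $\delta$. The
lines belonging to one triangle are the $18$ distinct lines on which the cubes
of two coordinates have ratio $-2$. Thus we obtain each of the $72$ tritangents
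once. Write $u(p,\delta)=u(C(p,\delta))$. By \eqref{eq:int} these vectors have
square $\frac52$, and the product of two of them is $-\frac12$ if the curves
meet and $\frac12$ if they do not.

\item[Step 2] \textit{Distinct curves $C(p,\delta)$ and $C(p',\delta)$ meet if
and only if $p-p'=\pm\delta$, and then they meet over a vertex. The curves
$C(p,\delta)$ and $C(p',-\delta)$ are disjoint.}

We may assume that $(p,\delta)=(p_0,\delta_0)$. The matrix $M^2$ acts by
$(x,y,z)\mapsto(-x,-z,-y)$ and inverts the translations. Up to cyclic
permutation, the curves with translation $\delta_0$ are therefore given by
$y^3=-2z^3$, $w=x^3+5z^3$, and those with translation $-\delta_0$ by
$z^3=-2y^3$, $w=-x^3-5y^3$. The claim follows by comparing the values of $w$ at
the intersection of the two lines:
\[
\begin{array}{c|ccc|ccc}
 &\multicolumn{3}{c|}{\delta_0}&\multicolumn{3}{c}{-\delta_0}\\
(x^3,y^3,z^3)&(1,0,0)&(1,4,-2)&(4,-2,1)&(1,0,0)&(-2,-2,1)&(1,-2,1)\\ \hline
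w\text{ on }C&1&-9&9&1&3&6\\
w\text{ on the other}&1&9&-9&-1&-3&-6
\end{array}
\]

\item[Step 3] \textit{There is $s_0\in\FF_3$ such that, for
$\delta'\ne\pm\delta$, the curves $C(p,\delta)$ and $C(p',\delta')$ are disjoint
if and only if their type $s:=[p-p',\delta-\delta']$ equals $s_0$.}

The type is symmetric in the two curves, so assume that $[\delta,\delta']=1$.
Write $p=p_1+\lambda\delta$ and $p'=p_1+\mu\delta'$. Then $s=\mu-\lambda$, and
$G$ is transitive on the pairs of curves with given $(\lambda,\mu)$. An
automorphism of $\mathbb C$ that fixes $\omega$ and sends $\rho$ to $\omega\rho$
commutes with $G$. It takes $C(p,\delta)$ to $C(p+\delta,\delta)$, and so adds
$1$ to both $\lambda$ and $\mu$. Hence the product
$\langle u(p,\delta),u(p',\delta')\rangle$ is a function $\tau(s)$ of the type.
For the same reason, whether the pair is isolated depends only on $s$.

Let $t_\delta$ be the mean of the nine vectors $u(p,\delta)$, and let $R_\delta$
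be the span of the $u(p,\delta)-t_\delta$. By Step 2, $t_\delta=t_{-\delta}$ has
square $\frac12$ and $R_\delta\perp R_{-\delta}$. Moreover $R_\delta$ is the sum
of three orthogonal planes, which are permuted transitively by the translations
and rotated by $\delta$. So it affords the six characters of the translation
group that are non-trivial on $\delta$. Each of the eight non-trivial characters
thus occurs at least twice in $h^\perp\otimes\mathbb C$. Since $h^\perp$ has
dimension at most $19$, the four invariant vectors $t_\delta$ are dependent.

Their mutual products all equal the mean $\kappa$ of $\tau$. Their Gram
determinant is $(\frac12-\kappa)^3(\frac12+3\kappa)$, and it vanishes. If
$\kappa=\frac12$, then $\tau$ is constant and the eight spaces $R_\delta$ are
mutually orthogonal, which is impossible in dimension $19$. So
$\kappa=-\frac16$, that is, $\tau$ takes the value $\frac12$ exactly once.

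\item[Step 4] \textit{Pairs of type $s_0$ are isolated, and so are the pairs of
at least one other type. Disjoint curves with the same $\delta$ also give
isolated pairs.}

The line $y=\rho z$ and the three lines $x^{(0)}_1=\omega^k\rho\,x^{(0)}_0$ form
pairs of all three types. They meet at $(x:\rho:1)$, where
\[
x=\frac{\omega^k\rho(\rho+1)-\omega\rho-\omega^2}{1-\omega^k\rho}.
\]
For $k=0,2$ the squared absolute values of the coordinates of this point are, to
three decimals:
\[
\begin{array}{c|c|c}
 &k=0&k=2\\ \hline
x,y,z&0.758,\ 1.587,\ 1.000&2.175,\ 1.587,\ 1.000\\
x^{(0)}_j&0.780,\ 1.238,\ 8.018&3.000,\ 4.762,\ 6.524\\
x^{(1)}_j&1.238,\ 5.797,\ 3.000&1.965,\ 11.542,\ 0.780\\
x^{(2)}_j&0.458,\ 6.780,\ 2.797&1.762,\ 1.762,\ 10.762
\end{array}
\]
Each tritangent through the point requires its own pair of entries with ratio
$2^{2/3}=1.587\dots$ inside one triple. Each column has only two such pairs.
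Hence at most one type fails to be isolated.

Suppose that this type is $s_0$. Take three concurrent tritangents, two of which
form a pair of type $s_0$. Their common point is not a vertex, by Step 1. Any
two of the three curves are disjoint: by Step 2 if they belong to the same
triangle, and otherwise because their type is not isolated and so equals $s_0$.
This is absurd, since a fibre of $\pi$ has at most two points.

Now take two disjoint curves with the same $\delta$. At the common point of
their lines the cubes of the coordinates are proportional to $4,-2,1$ in some
order, so no third tritangent of that triangle passes through it. If a
tritangent of another triangle did, it would form non-isolated pairs with both
lines. Its curve would then meet both curves, at its only point over their
intersection. This contradicts their disjointness.

\item[Step 5] \textit{Passing to symbols.}

Put $J(\delta)=\mathrm i\delta/N(\delta)$. For $\delta'\ne\pm\delta$ we have
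\[
[J(\delta)-J(\delta'),\delta-\delta']
=-2+\bigl(N(\delta)+N(\delta')\bigr)\operatorname{Re}(\bar\delta\delta')=1,
\]
because either $N(\delta')=-N(\delta)$ or $\delta'=\pm\mathrm i\delta$. Replace
each label $(p,\delta)$ by $(p-s_0J(\delta),\delta)$. This does not affect
Step 2, and it makes $s_0=0$. Replacing every $p$ by $-p$ changes the sign of
all types. So we may also prescribe which of the types $\pm1$ is known to be
isolated.

Let $\zeta$ be a generator of $\FF_9^*$ with $1+\zeta+\zeta^3=0$. The eight
affine lines not through $0$ are the sets
$\{\zeta^j,\zeta^{j+1},\zeta^{j+3}\}$. The $j$-th has equation
$[\,\cdot\,,\delta_{(j)}]=1$ for a unique $\delta_{(j)}$. Since $N(\zeta)=-1$,
we have $\delta_{(j)}=(-\zeta)^j\delta_{(0)}$ and
$\delta_{(j+4)}=-\delta_{(j)}$. Give $C(p,\delta_{(j)})$ the symbol
\[
\bigl(j;\ [\zeta^j,p]\ [\zeta^{j+1},p]\ [\zeta^{j+3},p]\bigr).
\]
Two symbols with the same $\delta$ overlap if and only if
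$p-p'\notin\FF_3\delta$. If $\delta'\ne\pm\delta$, the two symbols involve
exactly one common plane, with summands $e_{k,a}$ and $e_{k,a'}$ say. Then
$\delta-\delta'=[\delta,\delta']\zeta^k$, so the type is
\[
s=[\delta',\delta]\,(a-a').
\]
With Steps 2 and 3 this proves (1), and by Step 4 overlapping symbols give
isolated pairs. Put $\eta=[\delta_{(1)},\delta_{(0)}]$. The three pairs in (2)
have types $(-\eta)(0-1)$, $(-\eta)(0-1)$ and $\eta(0-2)$. All three equal
$\eta\ne0$, which we may take to be an isolated type.\qedhere
\end{description}
\end{proof}

From now on we identify $u(C(v))$ with $v$.

\subsection{A relation with large coefficients}

Put $U_j=(j;000)$ for $0\le j\le7$, put $V_j=(j;111)$ for $2\le j\le7$, and let
\[
W_1=(7;021),\ \ W_2=(6;201),\ \ W_3=(1;222),\ \ W_4=(2;102),\ \ W_5=(1;201).
\]
We attach odd integers $m(v)$ to these nineteen symbols:
\[
\begin{array}{c|rrrrrrrr}
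j&0&1&2&3&4&5&6&7\\ \hline
m(U_j)&-37&15&15&-11&3&13&-9&17\\
m(V_j)& & &-9&11&35&5&-23&-11\\
m(W_j)& &-5&-7&7&33&-39& &
\end{array}
\]
Their sum is $3$ and the sum of their squares is $7323$.

\begin{lem}\label{lem:basis}
The nineteen symbols form a basis of $\mathbb E$.
\end{lem}

\begin{proof}
Let $f$ be a linear form vanishing on them. Put $g_k=-3f(e_{k,0})$ and
$r_k=f(e_{k,1}-e_{k,0})$, so that $f(e_{k,2}-e_{k,0})=g_k-r_k$. The circulant
map $(c_j)\mapsto(c_j+c_{j+1}+c_{j+3})$ is invertible, as $1+x+x^3$ is prime to
$x^8-1$.

The $U_j$ give $g_j+g_{j+1}+g_{j+3}=3f(t_j)$. Hence $g_{k+4}=g_k$ and
$\sum g_k=0$. The $V_j$ give $r_j+r_{j+1}+r_{j+3}=0$ for $2\le j\le7$. These six
independent equations have the solutions
\[
(r_0,\dots,r_7)=(\lambda,\ \lambda+\mu,\ \mu-\lambda,\ \lambda-\mu,\ \mu,\ 0,\
-\lambda,\ -\mu).
\]
Then $W_1,\dots,W_5$ give
\[
g_0=2\lambda-\mu,\quad g_2=-2\lambda-\mu,\quad g_0+g_1+g_2=3\mu,\quad
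g_1=\lambda-\mu,\quad g_1=\lambda .
\]
So $\mu=0$, then $\lambda=0$, and $f=0$.
\end{proof}

\begin{lem}\label{lem:pencil}
The class $A=h+\sum m(v)C(v)$ has degree $5$, and $|A|$ is a base point free
pencil of curves of genus one.
\end{lem}

\begin{proof}
The degree is $2+3$. Adding up the symbols gives
$u(A)=-t_2+\sum c_{k,a}e_{k,a}$, with the following coefficients for $a=0,1,2$.
\[
\begin{array}{c|c|c||c|c|c}
k&c_{k,a}&6\langle u(A),e_{k,a}\rangle&k&c_{k,a}&6\langle u(A),e_{k,a}\rangle\\
\hline
0&-7,-6,-5&-6,0,6&4&7,7,7&0,0,0\\
1&-31,-30,-32&0,6,-6&5&31,31,33&-4,-4,8\\
2&8,8,7&2,2,-4&6&-7,-7,-7&0,0,0\\
3&0,2,0&-4,8,-4&7&-1,1,0&-6,6,0
\end{array}
\]
Thus $u(A)$ has square
$\frac12+2+2+\frac23+\frac83+\frac83+2=\frac{25}2$, and $A^2=0$.

The number $6\langle u(A),t_j\rangle$ is $-3$ for $j\equiv2\bmod4$ and $1$
otherwise. Add to it one entry $6\langle u(A),e_{k,a}\rangle$ for each of
$k=j,j+1,j+3$. The result lies between $-15$ and $15$, except when $j=0$ and the
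entries are in positions $2,1,1$. As $2+1+1\ne0$ in $\FF_3$, this exception is
not a symbol. So $|\langle u(A),v\rangle|\le\frac52$ for all symbols. By
\eqref{eq:int}, $A$ is non-negative on every curve of degree $1$.

The value $15$ is attained at $(5;222)$, $(0;111)$ and $(7;120)$. The three
corresponding curves form a chain $B$ in this order, with $AB=0$ and $B^2=-2$.
The class $A-B$ has degree $2$ and square $-2$, so it is effective. It is either
an irreducible curve, on which $A$ has degree $A(A-B)=0$, or a sum of two curves
of degree $1$. Hence $A$ is nef.

A non-zero nef class of square zero on a K3 surface is a multiple of the class
of a genus one pencil. Since $A$ has prime degree and curves of degree $1$ are
rational, the multiple is $1$.
\end{proof}

For each of the nineteen symbols let $C^+(v)$ be $C(v)$ if $m(v)>0$, and
$\iota C(v)$ if $m(v)<0$. Then
\begin{equation}\label{eq:relation}
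u(\iota A)+\sum|m(v)|\,u(C^+(v))=0 .
\end{equation}
One pair of these curves violates the projectivity condition. We remove it by
deforming the surface.

\begin{prop}\label{prop:configuration}
On a small deformation $D$ of $D_0$ there is an admissible configuration of
eighteen rational curves and one curve of genus one, with
$\frac14\sum d_im_i^2=1832$ and with crossings of charge $1,\dots,24$ and $36$.
\end{prop}

\begin{proof}
Two curves $C^+(v)$ and $C^+(v')$ are disjoint exactly when
$m(v)m(v')\langle v,v'\rangle>0$. The pairs with $|m(v)|=|m(v')|$ are
\[
U_1U_2,\quad U_6V_2,\quad U_3V_7,\quad V_3V_7,\qquad
U_3V_3,\quad V_5W_1,\quad W_2W_3 .
\]
The first four have product $\frac12$ and the last three $-\frac12$. So only
$C^+(V_3)$ and $C^+(V_7)$ meet. Their sum $Q$ is a curve of arithmetic genus
zero with one node.

Let $\Lambda\subset\Pic(D_0)$ be the primitive closure of the span of $h$, $Q$
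and the other seventeen curves $C^+(v)$. By Lemma \ref{lem:basis} it has rank
$19$ and does not contain $C^+(V_3)$. By \eqref{eq:relation} it contains
$\iota A$. The local Torelli theorem gives a one-parameter deformation of $D_0$
along which $\Lambda$ stays algebraic. Its very general member $D$, which we
take close to $D_0$, has $\Pic(D)=\Lambda$.

The line bundles $h$, $\iota A$, $Q$ and $C^+(v)$ have no higher cohomology on
$D_0$, so the sections of those lying in $\Lambda$ deform. Thus $D$ is a double
plane branched along a smooth sextic. It contains the seventeen curves of degree
$1$, the base point free pencil $|\iota A|$, and a deformation of $Q$. The last
curve is smooth, since otherwise one of its two components would have the class
of $C^+(V_3)$.

Take a general member $C_1$ of $|\iota A|$ with weight $1$, the deformation of
$Q$ with weight $11$, and the seventeen curves with weights $|m(v)|$. The degrees
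add up to $5+2+17=24$. The relation condition follows from \eqref{eq:relation}
and Lemma \ref{lem:basis}, and the projectivity condition from the first
paragraph. Moreover $\sum d_im_i^2=5+7323=4\cdot1832$.

Let $v,v'$ be two of the seventeen symbols that give an isolated pair on $D_0$.
On $D$ the image of no third curve of the configuration passes through the
common point of the two lines, because $D$ is close to $D_0$ and $C_1$ is
general. So this point is a crossing. Its charge is $\frac12|m(v)+m(v')|$ if
$\langle v,v'\rangle=\frac12$, and $\frac12|m(v)-m(v')|$ if
$\langle v,v'\rangle=-\frac12$. In the following table the starred pairs are the
three listed in Proposition \ref{prop:lines}(2), and all other pairs overlap.
\[
\begin{array}{c|cccccccc}
\text{charge}&1&2&3&4&5&6&7&8\\
\text{pair}&U_3U_5&U_1U_3&U_4U_6&U_3U_4&U_7W_2&V_4V_6&U_6W_1&U_4U_5\\ \hline
\text{charge}&9&10&11&12&13&14&15&16\\
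\text{pair}&U_1U_4&U_0U_7&U_0U_1&U_0U_5&V_2V_4&U_2U_5&U_1U_2&U_1U_7\\ \hline
\text{charge}&20&21&22&23&24&36&&\\
\text{pair}&V_4V_5&U_0V_5^{\,*}&U_0W_3^{\,*}&U_0U_6&U_0U_3&W_4W_5^{\,*}&&
\end{array}
\]

It remains to find the charges $17$, $18$ and $19$. Let $C$ be $C^+(V_4)$ or
$C^+(U_0)$. Since $\langle u(A),V_4\rangle=\frac12$ and
$\langle u(A),U_0\rangle=-\frac32$, the pencil has positive degree on both $C$
and $\iota C$. These two degrees add up to $5$, so they differ. Hence a general
point of $C$ and its image under $\iota$ lie on different members of the pencil.
The points of $C_1\cap C$ and of $C_1\cap\iota C$ therefore lie over crossings,
whose charges are $\frac12(35\pm1)$ and $\frac12(37\pm1)$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We can now prove the last row of Table \ref{tab:list}.

\begin{thm}\label{thm:main}
There is a smooth, projective, simply connected Calabi--Yau threefold $Y$ with
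$h^{1,1}(Y)=h^{2,1}(Y)=3$, and a flat elliptic fibration $Y\to\PP^2$ with a
section, such that:
\begin{enumerate}
\item every prime divisor that does not dominate $\PP^2$ is a pullback;
\item the Mordell--Weil group is $\ZZ$, with a generator of height $1832$;
\item for each $q\in\{1,\dots,24\}\cup\{36\}$ there is a fibre of type $I_2$ and
charge $q$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:model} to the configuration of Proposition
\ref{prop:configuration}. We get $e(Y)=18\cdot2-36=0$, so
$h^{2,1}(Y)=h^{1,1}(Y)=3$.
\end{proof}

\begin{cor}
The largest charge on a $U(1)$-model over $\PP^2$ is at least $36$. In
particular, $21$ is not an upper bound for $U(1)$ charges on elliptic
Calabi--Yau threefolds of Mordell--Weil rank one.
\end{cor}

\begin{rem}
Charges can be inflated artificially by passing to a multiple of a section. This
plays no role here: $\sigma$ comes from a generator of the Mordell--Weil group,
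and $Y$ has a fibre of charge $1$. So $36$ is measured in the natural unit of
charge of \cite[\S1.2]{RT}.
\end{rem}

\end{document}
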